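\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sn}{\mathcal{S}}
\newcommand{\Cn}{\mathcal{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{Closed chains of hinges in $\R^3$ and $\Sp^3$.\\
M\"obius kaleidocycles have one degree of freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the M\"obius kaleidocycle has exactly one degree of freedom, as conjectured from numerical experiments. A ring of $n\ge 6$ congruent hinged links can close like a M\"obius band only from a critical twist angle on. At this angle its configuration space is a single circle, although the usual count predicts dimension $n-6$. We also find all twist angles for which the ring closes. As in the discrete Lawson correspondence, one set of Lax matrices describes a whole family of objects in $\R^3$ and $\Sp^3$. Here the spectral parameter is the twist, and closing the ring becomes a convex problem for one trigonometric polynomial.
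\end{abstract}

\section{Introduction}

A ring of $n$ rigid links joined by hinges is expected to have $n-6$ internal degrees of freedom, since there are $n$ joint angles and six closing conditions. A kaleidocycle is such a ring made of congruent tetrahedra, the two hinges of each link meeting at a fixed angle $\theta$, the twist. The classical example has six links and $\theta=\pi/2$, and can be turned inside out indefinitely.

Sch\"onke and Fried \cite{SF} and Kaji \cite{K} studied rings with $n\ge7$ links that close like a M\"obius band. They found numerically that there is a smallest twist $\theta_n$ for which closing is possible, and that at this twist the ring has a single degree of freedom, whatever $n$ is. These rings are the \emph{M\"obius kaleidocycles}. Kaji, Kajiwara and Park \cite{KKP} described motions of kaleidocycles by semi-discrete mKdV and sine-Gordon equations, and raised the problem of proving these observations. Kaji, Kajiwara and Shigetomi \cite{KKS} constructed, for every $n\ge6$, a moving kaleidocycle in terms of theta functions. These works produce motions. They do not exclude further motions or smaller twists, and to our knowledge the conjecture has remained open. The obstacle is that the closing equations are degenerate at every configuration of extreme twist, so the rank of their linearization does not give the dimension.

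We settle the conjecture in Theorem~\ref{thm:main}: for all $n\ge6$ the configuration space at the critical twist is one analytic circle. The same theorem gives the full range of possible twists, and shows that inside this range the dimension is at least $n-6$. The method comes from the discrete Lawson correspondence of Bobenko and Romon \cite{BR}. There, surfaces in $\R^3$ and $\Sp^3$ are obtained from the same Lax matrices by two immersion formulas, and a converse theorem recovers the Lax matrices. We set up the same scheme for chains (Theorems~\ref{thm:R3}, \ref{thm:S3} and~\ref{thm:reconstruction}). The closing conditions for one chain then become linear conditions on a polynomial attached to its whole associated family. The resulting extremal problem is solved in Theorem~\ref{thm:extremal}.

Several ingredients are borrowed. The Euclidean immersion formula is due to Sym \cite{Sym}, and Lax matrices of our type occur for discrete pseudospherical nets \cite{BP}. Closing conditions for curves were expressed by the monodromy in \cite{GS,CI}. Lemmas~\ref{lem:factor} and~\ref{lem:complete} are known from the theory of composite pulses and quantum signal processing \cite{LYC,H}; we include their short proofs. The alternation arguments follow the classical method of Chebyshev and Zolotarev \cite{A}.

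\medskip

We identify $\R^3$ with the imaginary quaternions, with basis $\qi,\qj,\qk$, and $\Sp^3$ with the unit quaternions. For a unit vector $u$, conjugation by $e^{\psi u}$ is the rotation about $u$ by $2\psi$. As in the works above, links are allowed to pass through each other.

\section{The smooth theory}

This section only serves as a guide. Given a function $\kappa(s)$, let $\Phi(s,t)\in\Sp^3$ solve
\[
\partial_s\Phi=\Phi\,\bigl(\tfrac12\kappa\,\qk+t\,\qi\bigr),\qquad \Phi(0,t)=1 .
\]
Then $\gamma=\partial_t\Phi\,\Phi^{-1}$ is a unit speed curve in $\R^3$ with tangent $\Phi\qi\Phi^{-1}$, binormal $\Phi\qk\Phi^{-1}$, signed curvature $\kappa$ and constant torsion $2t$. Varying the spectral parameter $t$ changes the torsion and keeps the curvature. Two values of $t$ give a curve $\Phi(t^+)\Phi(t^-)^{-1}$ in $\Sp^3$. The Euclidean curve closes after length $L$, with the same tangent and the opposite binormal, exactly when $\Phi(L,t)=\pm\qi$ and $\partial_t\Phi(L,t)=0$.

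\section{Kaleidocycles in $\R^3$ and $\Sp^3$}

Fix $\theta\in(0,\pi)$. A \emph{chain} of twist $\theta$ in $\R^3$ is a sequence of points $\gamma_r$ and unit vectors $b_r$, $r\in\mathbb Z$, such that $e_r=\gamma_{r+1}-\gamma_r$ is a unit vector orthogonal to $b_r$ and
\[
b_{r+1}=\cos\theta\; b_r+\sin\theta\; e_r\times b_r .
\]
The $r$-th hinge is the line through $\gamma_r$ with direction $b_r$. The \emph{joint angle} $\kappa_r\in\R/2\pi\mathbb Z$ is the angle from $e_{r-1}$ to $e_r$ about $b_r$. The joint angles are arbitrary, and they determine the chain up to an orientation preserving motion.

\begin{definition}
A \emph{non-orientable kaleidocycle} with $n$ links is a chain with $\gamma_{r+n}=\gamma_r$ and $b_{r+n}=-b_r$ for all $r$. The \emph{configuration space} $\M_n(\theta)\subset(\R/2\pi\mathbb Z)^n$ is the set of joint angles $(\kappa_0,\dots,\kappa_{n-1})$ of all such chains of twist $\theta$.
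\end{definition}

Since $b_r\times b_{r+1}=\sin\theta\,e_r$, the space $\M_n(\theta)$ is the quotient by $SO(3)$ of the set of unit vectors $b_0,\dots,b_n$ with
\begin{equation}\label{eq:b}
\langle b_r,b_{r+1}\rangle=\cos\theta,\qquad b_n=-b_0,\qquad \sum_{r=0}^{n-1}b_r\times b_{r+1}=0 .
\end{equation}
This is the description used in \cite{KKP}. For even $n$, the substitution $b_r\mapsto(-1)^rb_r$ identifies $\M_n(\theta)$ with $\M_n(\pi-\theta)$.

A kaleidocycle satisfies $\kappa_{r+n}=-\kappa_r$, and we always extend the joint angles by this rule. With this convention a chain is a non-orientable kaleidocycle if and only if
\begin{equation}\label{eq:close}
\gamma_n=\gamma_0,\qquad e_{n-1}=e_{-1},\qquad b_n=-b_0 .
\end{equation}
Indeed, $(\gamma_{r+n},-b_{r+n})$ is a chain with the same twist and joint angles as $(\gamma_r,b_r)$, and \eqref{eq:close} says that it has the same initial frame.

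A chain in $\Sp^3$ of link length $d\in(0,\pi)$ and twist $\theta$ consists of points $F_r$ and unit tangent vectors $N_r$ at $F_r$. The point $F_{r+1}$ is the end of a geodesic arc of length $d$ leaving $F_r$ orthogonally to $N_r$. The vector $N_{r+1}$ arises from $N_r$ by parallel transport along this arc and rotation about it by $\theta$. Joint angles and kaleidocycles are defined as before.

\section{Loop group description}

\subsection{The Lax matrices}

Given joint angles $\kappa_r$, lifted to $\R$, define Lax matrices and a frame with values in $\Sp^3=SU(2)$ by
\[
L_r(t)=e^{\kappa_r\qk/2}e^{t\qi},\qquad \Phi_{r+1}=\Phi_rL_r,\qquad \Phi_0=1 .
\]
The \emph{monodromy} is $U=\Phi_n=L_0\cdots L_{n-1}$. Other lifts of the angles change at most its sign.

Let $\Cn_n$ and $\Sn_n$ be the real vector spaces spanned by the functions $\cos qt$ and $\sin qt$ respectively, where $0\le q\le n$ and $q\equiv n \pmod 2$. Then $\dim\Cn_n+\dim\Sn_n=n+1$. Let $\Lambda_n$ be the set of loops
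\begin{equation}\label{eq:loop}
V=A+B\qi+C\qj+D\qk,\qquad A,D\in\Cn_n,\quad B,C\in\Sn_n,\quad |V|\equiv1 .
\end{equation}
Equivalently, $V$ is a trigonometric polynomial of degree at most $n$ with values in $\Sp^3$ such that
\begin{equation}\label{eq:twist}
V(t+\pi)=(-1)^nV(t),\qquad V(-t)=\qk V(t)\qk^{-1}.
\end{equation}
Each $L_r$ lies in $\Lambda_1$, hence $U\in\Lambda_n$. The \emph{gauge transformations}
\[
V\mapsto e^{\psi\qk}\,V e^{\psi\qk}
\]
act on $\Lambda_n$. They multiply $A+D\qk$ by $e^{2\psi\qk}$ and fix $B$ and $C$.

\subsection{Chains in Euclidean three space}

\begin{theorem}\label{thm:R3}
The formulas
\[
\gamma_r=\partial_t\Phi_r\,\Phi_r^{-1},\qquad b_r=\Phi_r\qk\Phi_r^{-1},
\]
evaluated at $t_0=\theta/2$, give a chain of twist $\theta$ with joint angles $\kappa_r$. It is a non-orientable kaleidocycle with $n$ links if and only if
\begin{equation}\label{eq:mono}
U(t_0)=\pm\qi,\qquad U'(t_0)=0 .
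\end{equation}
\end{theorem}

\begin{proof}
Put $\Psi_r=\Phi_re^{\kappa_r\qk/2}$, so that $\Phi_{r+1}=\Psi_re^{t\qi}$. From $\partial_tL_r=L_r\qi$ we obtain
\[
e_r=\Phi_{r+1}\qi\Phi_{r+1}^{-1}=\Psi_r\qi\Psi_r^{-1},\qquad b_r=\Psi_r\qk\Psi_r^{-1}.
\]
Thus passing from $\Phi_r$ to $\Psi_r$ rotates $e_{r-1}$ to $e_r$ about $b_r$ by $\kappa_r$. Passing from $\Psi_r$ to $\Phi_{r+1}$ rotates $b_r$ to $b_{r+1}$ about $e_r$ by $2t_0$. Conditions \eqref{eq:close} read $U'U^{-1}=0$, $U\qi U^{-1}=\qi$ and $U\qk U^{-1}=-\qk$, which is \eqref{eq:mono}.
\end{proof}

For $\kappa\in\M_n(\theta)$ we fix the sign of the monodromy by $U(t_0)=\qi$, and write $B_\kappa$ for its $\qi$-component.

\subsection{Chains in the three sphere}

The same Lax matrices give spherical chains, by the two point formula used for surfaces in \cite{BR}.

\begin{theorem}\label{thm:S3}
Let $d=t^+-t^-$ and $\theta=t^++t^-$ lie in $(0,\pi)$. Then
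\[
F_r=\Phi_r(t^+)\Phi_r(t^-)^{-1},\qquad N_r=\Phi_r(t^+)\,\qk\,\Phi_r(t^-)^{-1}
\]
is a chain in $\Sp^3$ with link length $d$, twist $\theta$ and joint angles $\kappa_r$. If $U(t^+)=U(t^-)=\pm\qi$, it is a non-orientable kaleidocycle with $n$ links.
\end{theorem}

\begin{proof}
The isometry $X\mapsto\Psi_r(t^+)^{-1}X\Psi_r(t^-)$ maps $F_r,N_r,F_{r+1},N_{r+1}$ to $1,\qk,e^{d\qi},e^{\theta\qi}\qk$. The vectors $\qj,\qk$ are parallel along the geodesic $e^{s\qi}$, so the length and twist are as claimed. In this position the outgoing arc has direction $\qi$ and the incoming arc has direction $e^{-\kappa_r\qk/2}\qi e^{\kappa_r\qk/2}$, so the joint angle is $\kappa_r$. If $U(t^+)=U(t^-)=\pm\qi$, then $F_n=1$, $N_n=-\qk$, and the incoming direction at $F_n$ is $\qi$. These are the conditions corresponding to \eqref{eq:close}.
\end{proof}

\section{From polynomials to the Lax matrices}

We now show that the single component $B$ decides whether a kaleidocycle exists.

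\begin{definition}
A polynomial $B\in\Sn_n$ is \emph{admissible at} $t_0\in(0,\pi/2)$ if
\[
|B|\le1\ \text{ on }\R,\qquad B(t_0)=1,\qquad B''(t_0)=0 .
\]
\end{definition}

Since $t_0$ is then a maximum, $B'$ and $B'''$ also vanish there. Thus $1-B^2=O((t-t_0)^4)$.

\begin{theorem}\label{thm:reconstruction}
Let $t_0=\theta/2$.
\begin{enumerate}
\item[(i)] For every $\kappa\in\M_n(\theta)$, the polynomial $B_\kappa$ is admissible at $t_0$.
\item[(ii)] Every $B\in\Sn_n$ admissible at $t_0$ is the $\qi$-component of some $V\in\Lambda_n$. Every such $V$ is gauge equivalent to the monodromy of some $\kappa\in\M_n(\theta)$.
\item[(iii)] If $B$ has degree exactly $n$, this $\kappa$ is unique. It depends only on the gauge orbit of $V$, and it depends analytically on $V$.
\end{enumerate}
\end{theorem}

The proof rests on two lemmas.

\begin{lemma}\label{lem:factor}
Every $V\in\Lambda_n$ can be written as
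\[
V=e^{\psi_0\qk}e^{t\qi}e^{\psi_1\qk}\cdots e^{t\qi}e^{\psi_n\qk}.
\]
If $V$ has degree exactly $n$, the $\psi_r$ are unique modulo $\pi$ and depend analytically on $V$.
\end{lemma}

\begin{proof}
For $n=0$, $V$ is a constant unit quaternion in $\R+\R\qk$. Let $n\ge1$, and let $P\cos nt+Q\sin nt$ be the top harmonic of $V$. Here $P\in\R+\R\qk$ and $Q\in\R\qi+\R\qj$. The harmonic of order $2n$ of $|V|^2$ vanishes, so $|P|=|Q|$.

The loop $V_1=Ve^{-\psi\qk}e^{-t\qi}$ satisfies \eqref{eq:twist} with $n-1$ in place of $n$. With $\tilde P=Pe^{-\psi\qk}$ and $\tilde Q=Qe^{-\psi\qk}$, its harmonic of order $n+1$ is
\[
\tfrac12(\tilde P+\tilde Q\qi)\cos(n+1)t+\tfrac12(\tilde Q-\tilde P\qi)\sin(n+1)t .
\]
Hence $V_1\in\Lambda_{n-1}$ if and only if $\tilde Q=\tilde P\qi$, that is, $Q=Pe^{-2\psi\qk}\qi$. If $P=Q=0$, every $\psi$ works. Otherwise $P^{-1}Q$ is a unit vector in $\R\qi+\R\qj$, and the equation determines $\psi$ modulo $\pi$, analytically in $V$. In this case $V_1$ is determined up to sign and has degree exactly $n-1$. We conclude by induction.
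\end{proof}

\begin{lemma}\label{lem:complete}
If $B\in\Sn_n$ and $D\in\Cn_n$ satisfy $B^2+D^2\le1$, there are $A$ and $C$ such that \eqref{eq:loop} holds.
\end{lemma}

\begin{proof}
The function $1-B^2-D^2$ is a nonnegative cosine polynomial of degree at most $n$ in $2t$. By the Fej\'er--Riesz theorem \cite[\S1.2]{Sz} it equals $|h(e^{2it})|^2$, for a polynomial $h$ of degree at most $n$ with real coefficients. Define $A$ and $C$ by $A+iC=e^{-int}h(e^{2it})$.
\end{proof}

\begin{proof}[Proof of the Theorem]
(i) By \eqref{eq:mono}, the components $A,C,D$ of $U$ vanish to second order at $t_0$. So $1-B_\kappa^2=A^2+C^2+D^2$ vanishes to fourth order.

(ii) Lemma~\ref{lem:complete} with $D=0$ gives a loop $V$. For any $V$ with $\qi$-component $B$ we have $A^2+C^2+D^2=O((t-t_0)^4)$. Hence $V(t_0)=\qi$ and $V'(t_0)=0$, and the same holds for all gauge transforms of $V$. Factor $V$ by Lemma~\ref{lem:factor} and apply the gauge transformation with $\psi=-\psi_n$. The result is $L_0\cdots L_{n-1}$ with
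\begin{equation}\label{eq:angles}
\kappa_0=2(\psi_0-\psi_n),\qquad \kappa_r=2\psi_r\quad(1\le r\le n-1).
\end{equation}
By Theorem~\ref{thm:R3}, $\kappa\in\M_n(\theta)$.

(iii) Now $V$ has degree exactly $n$, so by Lemma~\ref{lem:factor} the angles \eqref{eq:angles} are analytic functions of $V$, well defined modulo $2\pi$. They are gauge invariant, and for a monodromy they are its joint angles.
\end{proof}

\section{The extremal polynomial}

Let $I_n\subset(0,\pi/2)$ be the set of points at which some $B\in\Sn_n$ is admissible. By Theorem~\ref{thm:reconstruction}, $\M_n(\theta)$ is nonempty if and only if $\theta/2\in I_n$.

\begin{theorem}\label{thm:extremal}
The set $I_n$ is empty for $n\le5$. For $n\ge6$ there is $\theta_n\in(0,\pi/2]$ such that
\[
2I_n=[\theta_n,\pi-\theta_n]\quad(n\text{ even}),\qquad 2I_n=[\theta_n,\pi)\quad(n\text{ odd}).
\]
Exactly one polynomial $B_n\in\Sn_n$ is admissible at $\theta_n/2$. It has degree $n$, and
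\begin{equation}\label{eq:pell}
1-B_n(t)^2=Z(t)^2\,R(\cos2t).
\end{equation}
Here $Z\in\Cn_{n-2}$ has $2(n-2)$ zeros in $[0,2\pi)$, counted with multiplicity, and $R$ is a polynomial of degree two that is positive on $\R$.
\end{theorem}

We begin by counting critical points. Put $m=\lceil n/2\rceil$ and $x=\sin^2t$. Let $w=\sin t\cos t$ for even $n$, and $w=\sin t$ for odd $n$. Then
\[
\Sn_n=\{w\,p(x):\ \deg p\le m-1\}.
\]
Since $|B|$ is even and $\pi$-periodic, it suffices to work on $[0,\pi/2]$. For even $n$ we have $B'=q(x)$ with $\deg q\le m$. For odd $n$ we have $B'=\cos t\; q(x)$ with $\deg q\le m-1$. In both cases $q$ has maximal degree if and only if $B$ has degree $n$.

Let $B$ be admissible at $t_0$, and let $2\rho\ge4$ be the order of the zero of $1-B$ at $t_0$. The \emph{contact points} $t_1<\dots<t_\ell$ are the points of $(0,\pi/2]\setminus\{t_0\}$ where $|B|=1$. We write $x_j=\sin^2t_j$ for $0\le j\le\ell$. Contact points are critical points, and $\pi/2$ can be a contact point only for odd $n$. Counting the zeros of $q$ gives
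\begin{equation}\label{eq:count}
(2\rho-1)+\ell\le m .
\end{equation}

Suppose that equality holds. Then $B$ has degree $n$, and $q$ has no zeros except $x_0$ and simple zeros at the $x_j<1$, $j\ge1$. If $n$ is odd, $\pi/2$ must be a contact point. Moreover $B$ is strictly monotone between neighbouring points of $\{t_0,\dots,t_\ell\}$, so its values at neighbouring points are opposite.

We call $B$ \emph{strict} if $\rho=2$ and $\ell=0$. For $n\ge7$ we call it \emph{right rigid} if $\rho=2$, $\ell=m-3$ and all contact points lie to the right of $t_0$. In that case $B(t_j)=(-1)^j$. \emph{Left rigid} is defined likewise. It occurs only for even $n$, where the symmetry $t\mapsto\pi/2-t$ of $\Sn_n$ exchanges the two notions.

Two elementary facts will be used.
\begin{enumerate}
\item[(J)] If $m\ge4$, the $3$-jet at $t$ of a function $w\,p(x)\in\Sn_n$ with $\deg p\le3$ can be prescribed arbitrarily. The coefficients of $p$ are bounded by a constant times the size of the jet, uniformly for $t$ near $t_0$.
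\item[(W)] A polynomial $p$ of degree at most $N-2$ whose values at $N$ increasing nodes weakly alternate in sign is zero. Indeed, its divided difference at these nodes vanishes and is a sum of terms of one sign, so $p$ vanishes at every node.
\end{enumerate}

\begin{lemma}\label{lem:strict}
Let $n\ge7$, and let $B$ be admissible at $t_0$ and not rigid. Then some strict polynomial is admissible at $t_0$, and $t_0$ is an interior point of $I_n$.
\end{lemma}

\begin{proof}
Assume that $B$ is not already strict. We look for $G=w\,(x-x_0)^4p(x)$ with $\deg p\le m-5$, such that $p(x_j)$ has the sign of $B(t_j)$ for $j\ge1$, and such that $p(x_0)>0$ if $\rho\ge3$. Prescribed signs are realized by a polynomial whose degree is the number of sign changes. This number is at most $m-5$ in each of the possible cases.
\begin{itemize}
\item If $\rho\ge3$, it is at most $\ell$, and $\ell\le m-5$ by \eqref{eq:count}.
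\item If $\rho=2$ and $1\le\ell\le m-4$, it is at most $\ell-1$.
\item If $\rho=2$ and $\ell=m-3$, there are contact points on both sides of $t_0$. Both neighbours of $t_0$ carry the value $-1$, so the number is $\ell-2$.
\end{itemize}
For small $\varepsilon>0$, the polynomial $B-\varepsilon G$ is admissible and strict. Near $t_0$, the function $1-B+\varepsilon G$ is nonnegative with a zero of order exactly four. Near the contact points $G$ has the sign of $B$. Elsewhere $|B|$ is bounded away from $1$.

Now let $B$ be strict. Its $3$-jet at $t_0+\varepsilon$ differs from $(1,0,0,0)$ by $O(\varepsilon)$. By (J) we can remove this difference by a correction of size $O(\varepsilon)$. The corrected polynomial has negative fourth derivative on a fixed neighbourhood of $t_0$, and modulus less than $1$ on the rest of $[0,\pi/2]$. It is therefore admissible at $t_0+\varepsilon$, for all small $\varepsilon$ of either sign.
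\end{proof}

\begin{lemma}\label{lem:rigid}
Let $n\ge7$, and let $B$ be admissible at $t_0$ and right rigid. Then no other polynomial is admissible at $t_0$. For small $\varepsilon>0$,
\[
I_n\cap(t_0-\varepsilon,t_0+\varepsilon)=[t_0,t_0+\varepsilon).
\]
\end{lemma}

\begin{proof}
If $\tilde B$ is also admissible at $t_0$, then $B-\tilde B=w\,(x-x_0)^4p(x)$ with $\deg p\le m-5=\ell-2$. Also $(-1)^jp(x_j)\ge0$ for $1\le j\le\ell$. By (W), $p=0$.

Next we move $t_0$ to the right. Choose $p$ of degree $\ell-1=m-4$, positive on $(-\infty,x_1]$, with one zero between any two consecutive points of $x_1,\dots,x_\ell$. Then $G=w\,(x-x_0)^3p(x)$ lies in $\Sn_n$ and satisfies $G(t_j)B(t_j)<0$ for $j\ge1$. After a positive scaling, $G'''(t_0)=-B''''(t_0)$. The $3$-jet of $B+\varepsilon G$ at $t_0+\varepsilon$ now differs from $(1,0,0,0)$ by $O(\varepsilon^2)$. By (J) we remove the difference by a correction of size $O(\varepsilon^2)$, and call the result $B_\varepsilon$. On a fixed neighbourhood of $t_0$ we have $B_\varepsilon''''<0$. On fixed neighbourhoods of the contact points we have $|B_\varepsilon|\le1-c\varepsilon+O(\varepsilon^2)$ with $c>0$. Elsewhere $|B|$ is bounded away from $1$. So $B_\varepsilon$ is admissible at $t_0+\varepsilon$ for small $\varepsilon>0$.

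Finally, suppose that polynomials $\tilde B_\nu$ are admissible at points $s_\nu=t_0-\varepsilon_\nu$ with $\varepsilon_\nu\downarrow0$. By compactness and uniqueness, $\tilde B_\nu\to B$. Let $\delta_\nu=\|\tilde B_\nu-B\|$, which is positive because $B(s_\nu)<1$. Along a subsequence, $(\tilde B_\nu-B)/\delta_\nu$ converges to some $G\ne0$ in $\Sn_n$. We have
\[
(\tilde B_\nu-B)'''(s_\nu)=B''''(t_0)\,\varepsilon_\nu\,(1+o(1))<0 .
\]
Hence $\varepsilon_\nu=O(\delta_\nu)$ and $G'''(t_0)\le0$. The derivatives of order $0,1,2$ of $\tilde B_\nu-B$ at $s_\nu$ are $O(\varepsilon_\nu^2)=o(\delta_\nu)$. Therefore $G=w\,(x-x_0)^3p(x)$ with $\deg p\le\ell-1$ and $p(x_0)\le0$. From $|\tilde B_\nu|\le1$ we get $(-1)^jp(x_j)\le0$ for $j\ge1$. By (W), $p=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of the Theorem]
\emph{Small $n$.} The polynomial $q$ has a triple zero, which is impossible for $n\le5$. Write $y=\cos2t$ and $y_j=\cos2t_j$. For even $n$, the mean of $B'$ over $[0,\pi/2]$ vanishes. For $n=6$, $B'$ is a multiple of $(y-y_0)^3$, and the mean vanishes only if $y_0=0$. Thus $\theta_6=\pi/2$ and $B_6=(9\sin2t+\sin6t)/8$, which is admissible because $B_6'=3y^3$. For $n=7$, $q$ is a multiple of $(x-x_0)^3$, so that
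\begin{equation}\label{eq:seven}
B=h\Bigl(\frac{\sin t}{\sin t_0}\Bigr),\qquad h(u)=\frac{35u-35u^3+21u^5-5u^7}{16}.
\end{equation}
This is admissible if and only if $h(1/\sin t_0)\ge-1$, which holds at $t_0=\pi/4$. Since $\Sn_n\subset\Sn_{n+2}$, we have $\pi/4\in I_n$ for all $n\ge6$.

\emph{The range.} Let $n\ge7$. The unit ball of $\Sn_n$ is compact and $B(0)=0$, so $I_n$ is closed in $(0,\pi/2)$ and has a minimum $\theta_n/2\le\pi/4$. By Lemma~\ref{lem:strict} and the mirror image of Lemma~\ref{lem:rigid}, a polynomial admissible at a point of $I_n$ is right rigid unless $I_n$ contains a left neighbourhood of that point. In particular this applies at $\theta_n/2$. By Lemma~\ref{lem:rigid} the polynomial $B_n$ admissible there is unique, and it has degree $n$.

For odd $n$ there are no left rigid polynomials, so $I_n$ contains a right neighbourhood of each of its points. Being closed, it equals $[\theta_n/2,\pi/2)$.

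For even $n\ge8$ we claim that $t_0\le\pi/4$ whenever $B$ is right rigid. The Bernstein--Szeg\H o inequality $B'^2\le n^2(1-B^2)$, see \cite[\S5.1]{BE}, shows that $\arcsin B$ is $n$-Lipschitz. Its total variation on $[t_0,\pi/2]$ is $\ell\pi+\pi/2=(n-5)\pi/2$. Hence $t_0\le5\pi/(2n)$, which proves the claim for $n\ge10$. For $n=8$, $B'$ is a multiple of $(y-y_0)^3(y-y_1)$ with $y_1<y_0$. Its mean vanishes, so
\[
\tfrac38+\tfrac32y_0^2+y_0y_1\bigl(\tfrac32+y_0^2\bigr)=0 .
\]
Thus $y_0y_1<0$, so $y_0>0$, and the claim follows. If $I_n$ had a gap $(a,b)$ with $a,b\in I_n$, the claim would give $b\le\pi/4$, and by symmetry $a\ge\pi/4$. This is impossible, so $I_n=[\theta_n/2,\pi/2-\theta_n/2]$.

\emph{The factorization.} Let $n\ge6$ and $B=B_n$, so that $\rho=2$ and $\ell=m-3$. Define
\[
Z=(x-x_0)^2\prod_{j=1}^{m-3}(x-x_j)\quad(n\text{ even}),\qquad
Z=\cos t\,(x-x_0)^2\prod_{j=1}^{m-4}(x-x_j)\quad(n\text{ odd}).
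\]
In both cases $Z\in\Cn_{n-2}$ has $2(n-2)$ zeros in $[0,2\pi)$. As polynomials in $x$, the functions $1-B^2$ and $Z^2$ have degrees $n$ and $n-2$. By the description of the zeros of $q$ after \eqref{eq:count}, they have the same zeros in $[0,1]$, with the same multiplicities. So their quotient $R$ has degree two and is positive for $0\le x\le1$.

For $x<0$, and for $x>1$ if $n$ is even, we have $w^2<0$. There $1-B^2\ge1$ and $Z^2>0$, so $R>0$. For odd $n$, $B$ is a polynomial in $s=\sin t$ whose critical points all lie in $(-1,1)$. Its modulus is at most $1$ on $[-1,1]$ and equals $1$ at $s=1$, so it exceeds $1$ for $s>1$. Hence $1-B^2<0$ for $x>1$. Since $Z^2<0$ there, again $R>0$.
\end{proof}

\section{The M\"obius kaleidocycle}

We can now describe the configuration spaces.

\begin{theorem}\label{thm:main}
There are no non-orientable kaleidocycles with $n\le5$ links. For $n\ge6$ the following holds.
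\begin{enumerate}
\item[(i)] $\M_n(\theta)$ is nonempty if and only if $\theta_n\le\theta\le\pi-\theta_n$ for even $n$, and $\theta_n\le\theta<\pi$ for odd $n$.
\item[(ii)] $\M_n(\theta_n)$ is a single circle, analytically embedded in the torus of joint angles. In particular the M\"obius kaleidocycle has exactly one degree of freedom, and any two of its configurations are joined by its motion.
\item[(iii)] For $\theta$ in the interior of the range in (i), $\dim\M_n(\theta)\ge n-6$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion and (i) follow from Theorems~\ref{thm:reconstruction} and~\ref{thm:extremal}.

(ii) By the same theorems, $B_\kappa=B_n$ for every $\kappa\in\M_n(\theta_n)$, and $\M_n(\theta_n)$ is in bijection with the gauge orbits of loops $V\in\Lambda_n$ with $\qi$-component $B_n$. By \eqref{eq:pell} these loops are the solutions of
\[
A^2+C^2+D^2=Z^2R .
\]
At each real zero of $Z$, the functions $A,C,D$ vanish at least to the same order as $Z$. As a Laurent polynomial in $e^{it}$, $Z$ has all its zeros on the unit circle. So $Z$ divides $A$, $C$ and $D$, and the quotients are $\pi$-periodic of degree at most two. Taking parity into account,
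\[
A+D\qk=Z\,(\alpha\cos2t+\beta),\qquad C=c\,Z\sin2t,\qquad \alpha,\beta\in\R+\R\qk,\quad c\in\R .
\]
With $R(y)=R_2y^2+R_1y+R_0$, the equation becomes
\begin{equation}\label{eq:three}
|\alpha|^2=R_2+c^2,\qquad 2\operatorname{Re}(\bar\alpha\beta)=R_1,\qquad |\beta|^2=R_0-c^2 .
\end{equation}
Conversely, every solution of \eqref{eq:three} defines such a loop $V$.

The gauge group multiplies $\alpha$ and $\beta$ by a common unit factor. Since $R_2>0$ we have $\alpha\neq0$, so each orbit contains exactly one solution with $\alpha>0$. Define $v\in\R$ by $2\bar\alpha\beta=R_1+v\qk$. Then the orbits correspond bijectively to the real points of the curve
\begin{equation}\label{eq:oval}
v^2=4(R_2+c^2)(R_0-c^2)-R_1^2 ,
\end{equation}
through $\alpha=\sqrt{R_2+c^2}$ and $\beta=(R_1+v\qk)/(2\alpha)$. The right hand side of \eqref{eq:oval} is a quadratic polynomial in $c^2$ with leading coefficient $-4$. Its value at $c=0$ is $4R_0R_2-R_1^2$, which is positive because $R$ has no real zeros. It therefore equals $4(c^2+c_1^2)(c_2^2-c^2)$ with $c_1,c_2>0$. Thus \eqref{eq:oval} is one smooth oval.

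By Theorem~\ref{thm:reconstruction}(iii), the bijection from this oval to $\M_n(\theta_n)$ is analytic. The numbers $c$ and $v$ are polynomials in the coefficients of the monodromy, which locally depend analytically on $\kappa\in(\R/2\pi\mathbb Z)^n$. So the bijection has local analytic left inverses, and it is an embedding.

(iii) Here $n\ge7$ and $t_0=\theta/2$ is an interior point of $I_n$. By Lemma~\ref{lem:rigid} and its mirror image, no polynomial admissible at $t_0$ is rigid. By Lemma~\ref{lem:strict} there is a strict one, $B$. It satisfies $1-B^2\ge c\,(x-x_0)^4$ for some $c>0$. Consider the pairs $(\tilde B,D)\in\Sn_n\times\Cn_n$ such that $\tilde B-B$ vanishes to fourth order and $D$ to second order at $t_0$. They form an affine space of dimension at least $(n+1)-6$. Near $(B,0)$ they satisfy $\tilde B^2+D^2\le1$. By Lemma~\ref{lem:complete} and Theorem~\ref{thm:reconstruction}(ii), each such pair comes from a gauge transform of the monodromy of a point of $\M_n(\theta)$. Hence a semialgebraic image of $\M_n(\theta)\times\Sp^1$ has dimension at least $n-5$.
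\end{proof}

\begin{remark}\em
For even $n$, $\M_n(\pi-\theta_n)$ is a circle as well. So for $n\ge8$ the configuration space is one-dimensional exactly at the extreme twists. For odd $n$, the substitution $b_r\mapsto(-1)^rb_r$ turns \eqref{eq:b} into the equations for orientable kaleidocycles, where $b_n=b_0$. For odd $n\ge7$ these therefore exist exactly for $0<\theta\le\pi-\theta_n$, and at the upper end their configuration space is a circle.
\end{remark}

\begin{remark}\em
In \eqref{eq:seven} we have $16(1+h(u))=(1+u)^4(16-29u+20u^2-5u^3)$. So $1/\sin(\theta_7/2)$ is the real root of $5u^3-20u^2+29u-16$, which gives $\cos\theta_7=0.29539\ldots$ In general $B_n'$ is a constant multiple of $(\cos2t-\cos\theta_n)Z$. Comparing leading coefficients in \eqref{eq:pell} yields
\[
B_n(t)=\sin\Bigl(n\int_0^t\frac{\cos2s-\cos\theta_n}{|\cos2s-z|}\,ds\Bigr),
\]
where $z$ is a root of $R$. Thus $B_n$ is an elliptic polynomial of Zolotarev type.
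\end{remark}

\begin{remark}\em
The coefficient of $\sin nt$ in $B_\kappa$ is $\pm\prod_{r=0}^{n-1}\cos(\kappa_r/2)$. On $\M_n(\theta_n)$ it is a nonzero constant. Hence no joint of a M\"obius kaleidocycle ever folds completely, and the bending energy $\sum_{r=0}^{n-1}\log(1+\tan^2(\kappa_r/2))$ takes the same value on all its configurations.
\end{remark}

\begin{remark}\em
M\"obius kaleidocycles have closed Lawson cousins. Let $n\ge7$, let $t_0=\theta_n/2$, and let $t_1$ be the first contact point of $B_n$. Then $B_n(t_1)=B_n(-t_0)=-1$, so $U(t_1)=U(-t_0)=-\qi$ for every $\kappa\in\M_n(\theta_n)$. By Theorem~\ref{thm:S3}, throughout the motion the same joint angles also close a non-orientable kaleidocycle in $\Sp^3$, with link length $t_1+t_0$ and twist $t_1-t_0$.
\end{remark}

\paragraph{Conclusion and open questions}
~\\

The single degree of freedom has a spectral explanation. At the critical twist, the constraint $|B|\le1$ is active at so many points that $B$ is unique and $1-B^2$ is a square up to one quadratic factor. The only freedom left is the oval \eqref{eq:oval}.

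Inside the range of twists we have proved only a lower bound for the dimension, and we have not determined the topology of $\M_n(\theta)$. The map $\kappa\mapsto B_\kappa$ sends this space onto a convex set, which should help to decide whether it is connected. We have also not examined collisions between links, nor compared \eqref{eq:oval} with the theta function solutions of \cite{KKS}.

Two related extremal problems suggest themselves. In $\Sp^3$ the flat maximum of $B$ splits into two maxima at $t^\pm$, and one may ask for the critical twist as a function of the link length. For smooth curves $B$ becomes an entire function of exponential type. The corresponding problem should give the limit of $n\theta_n$, and with it the least total torsion of a closed curve of constant torsion whose binormal returns reversed.

\begin{thebibliography}{99}

\bibitem{A} N.~I. Achieser, \emph{Theory of Approximation}, Ungar, New York, 1956.

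\bibitem{BP} A.~I. Bobenko, U.~Pinkall, Discrete surfaces with constant negative Gaussian curvature and the Hirota equation, \emph{J. Differential Geom.} 43 (1996), 527--611.

\bibitem{BR} A.~I. Bobenko, P.~Romon, Discrete CMC surfaces in $\R^3$ and discrete minimal surfaces in $\Sp^3$. A discrete Lawson correspondence, \emph{J. Integrable Syst.} 2 (2017).

\bibitem{BE} P.~Borwein, T.~Erd\'elyi, \emph{Polynomials and Polynomial Inequalities}, Springer, New York, 1995.

\bibitem{CI} A.~Calini, T.~Ivey, B\"acklund transformations and knots of constant torsion, \emph{J. Knot Theory Ramifications} 7 (1998), 719--746.

\bibitem{GS} P.~G. Grinevich, M.~U. Schmidt, Closed curves in $\R^3$: a characterization in terms of curvature and torsion, the Hasimoto map and periodic solutions of the filament equation, preprint, 1997.

\bibitem{H} J.~Haah, Product decomposition of periodic functions in quantum signal processing, \emph{Quantum} 3 (2019), 190.

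\bibitem{K} S.~Kaji, A closed linkage mechanism having the shape of a discrete M\"obius strip, arXiv:1909.02885.

\bibitem{KKP} S.~Kaji, K.~Kajiwara, H.~Park, Linkage mechanisms governed by integrable deformations of discrete space curves, in: \emph{Nonlinear Systems and Their Remarkable Mathematical Structures}, Vol.~2, CRC Press, 2019.

\bibitem{KKS} S.~Kaji, K.~Kajiwara, S.~Shigetomi, An explicit construction of Kaleidocycles by elliptic theta functions, arXiv:2308.04977.

\bibitem{LYC} G.~H. Low, T.~J. Yoder, I.~L. Chuang, Methodology of resonant equiangular composite quantum gates, \emph{Phys. Rev. X} 6 (2016), 041067.

\bibitem{SF} J.~Sch\"onke, E.~Fried, Single degree of freedom everting ring linkages with nonorientable topology, \emph{Proc. Natl. Acad. Sci. USA} 116 (2019), 90--95.

\bibitem{Sym} A.~Sym, Soliton surfaces and their applications, in: \emph{Geometric Aspects of the Einstein Equations and Integrable Systems}, Lecture Notes in Physics 239, Springer, 1985, 154--231.

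\bibitem{Sz} G.~Szeg\H o, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., Providence, 1975.

\end{thebibliography}

\end{document}
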